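\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vre}{\varrho_\varepsilon}
\newcommand{\vte}{\vartheta_\varepsilon}
\newcommand{\rte}{\widetilde\varrho_\varepsilon}
\newcommand{\rt}{\widetilde\varrho}
\newcommand{\tb}{\overline\vartheta}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\lb}{\bar\lambda}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\ue}{\boldsymbol u_\varepsilon}
\newcommand{\Ve}{\boldsymbol V_{\!\varepsilon}}
\newcommand{\vv}{\boldsymbol v}
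\newcommand{\vm}{\boldsymbol m}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\U}{\boldsymbol U}
\newcommand{\e}{\boldsymbol e_3}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\ess}{{\rm ess}}
\newcommand{\res}{{\rm res}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf The multi-scale problem for rotating heat-conducting fluids\\
in the whole range of Mach and Froude numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the incompressible and fast rotation limit of the Navier-Stokes-Fourier system with Coriolis, centrifugal and gravitational forces, when the Rossby, Mach and Froude numbers are $\ep$, $\ep^m$ and $\ep^n$. For finite energy weak solutions with ill-prepared data, we identify the limit dynamics for every $m\ge1$ and every $0\le n\le m$. Strong stratification ($n=m$) is included, and so is the range $1\le m<2$ with centrifugal force, which was not covered by the work of Del Santo, Fanelli, Sbaiz and Wr\'oblewska-Kami\'nska on $n=m/2$. In their scaling, the limit velocity is circular and solves the heat equation if $1<m<2$. If $m=1$, it is a three-dimensional flow on coaxial cylinders, and the Taylor-Proudman theorem fails.

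One compensated compactness argument covers all the regimes. A defect in the non-linear terms would be carried by a wave with a single time frequency, and the particle relabelling symmetry shows that such a wave produces no defect.
\end{abstract}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q86 (primary); 35B25, 76U05, 76N06, 76M45 (secondary).}

\section{Introduction}

Large-scale geophysical flows are weakly compressible, stratified and rapidly rotating. The strength of these three effects is expressed by the Mach, Froude and Rossby numbers $Ma$, $Fr$ and $Ro$, and the appropriate reduced model depends on their relative size (see \cite{Val}). We determine this dependence for a viscous heat-conducting gas in the slab $\Omega:=\R^2\times\,]0,1[\,$. Its density $\vr$, velocity $\vu$ and temperature $\vt$ obey the Navier-Stokes-Fourier system
\begin{equation}\label{NSF}
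\left\{\begin{aligned}
&\pa_t\vr+\Div(\vr\vu)=0\,,\\
&\pa_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac{\e\times\vr\vu}{Ro}+\frac{\nabla p(\vr,\vt)}{Ma^2}
=\Div\mathbb S(\vt,\nabla\vu)+\frac{\vr\nabla F}{Ro^2}+\frac{\vr\nabla G}{Fr^2}\,,\\
&\pa_t\big(\vr s(\vr,\vt)\big)+\Div\big(\vr s(\vr,\vt)\vu\big)-\Div\Big(\frac{\kappa(\vt)}{\vt}\nabla\vt\Big)=\sigma\,.
\end{aligned}\right.
\end{equation}
Here $x=(x^h,x^3)$, the gravitational potential is $G=-x^3$ and the centrifugal potential is $F=|x^h|^2$. We also allow $F=0$. We take
\begin{equation}\label{scaling}
Ro=\ep\,,\qquad Ma=\ep^m\,,\qquad Fr=\ep^n\,,\qquad\mbox{with}\quad m\ge1\,,\quad 0\le n\le m\,,
\end{equation}
and let $\ep\to0$. In presence of the centrifugal force, the conditions $m\geq 1$ and $n\leq m$ are exactly those under which the equilibrium densities stay locally bounded and away from vacuum.

\medbreak
For incompressible rotating fluids we refer to \cite{CDGG}. For barotropic fluids, the case $m=1$ without external forces was treated by Feireisl, Gallagher and Novotn\'y \cite{FGN}. With G\'erard-Varet \cite{FGGN}, they added the centrifugal force for $m>10$, and for $m=1$ when the adiabatic exponent exceeds $3$. In the latter case the limit is planar, radial and linear. For barotropic fluids with $F=0$, Froude numbers with $m<2n\le m+1$ and $n<m$ were reached in \cite{DFSW2}, and strong stratification with well-prepared data in \cite{FLN}. Three-scale limits for hyperbolic systems are studied in \cite{DDM}.

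For system \eqref{NSF} with $F=0$, Kwon, Maltese and Novotn\'y \cite{KMN} considered $1\le n<m/2$, and Kwon and Novotn\'y \cite{KN} considered $m=1$, $n=0$. The work closest to ours is that of Del Santo, Fanelli, Sbaiz and Wr\'oblewska-Kami\'nska \cite{DFSW}. They took $n=m/2$ and proved convergence for ill-prepared data, for $m\ge1$ if $F=0$ and for $m\ge2$ if $F\ne0$. They regarded the restriction $m\ge2$ as structural, and stated the case $m=1$, $F\neq0$ as an open problem. More recently, Fanelli and Feireisl \cite{FF} treated $(m,n)=(2,1)$ in a cylinder, with prescribed boundary temperature and well-prepared data. Without rotation, Majda's layered model was derived for $Ma=Fr$ in \cite{BBFOT}.

\medbreak
Our main result, Theorem \ref{th:main}, gives the limit in the whole range \eqref{scaling}, for ill-prepared data and under the constitutive assumptions of \cite{DFSW}. Two thresholds appear. The line $2n=m+1$ separates the regimes dominated by rotation from those dominated by gravity, as the following table shows for $F\neq0$.
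\begin{center}
\begin{tabular}{c|c|c|c}
& $2n<m+1$ & $2n=m+1$ & $2n>m+1$\\ \hline
$m>1$ & planar flow & 3-D quasi-geostrophic flow & layered flow\\
$m=1$ & flow on cylinders & flow on paraboloids &
\end{tabular}
\end{center}
The second threshold is $\max\{m,2n-1\}=2$. Above it, the centrifugal force disappears in the limit. On it, the force contributes a linear term. Below it, the force imposes constraints of circular symmetry. In the planar regimes, which contain all the cases of \cite{DFSW}, we also show that the velocity converges strongly. We give no convergence rates, and we do not claim uniqueness for the three-dimensional limit systems.

Let us describe the proof. Fluctuations are measured from the exact equilibrium, which removes the obstruction met in \cite{DFSW} for $m<2$. We test the equations against explicit elements of the kernel of the full $\ep$-dependent singular operator. These elements come from the relabelling symmetry behind Ertel's potential vorticity (see \cite{Sal}). In general they are not tangent to $\pa\Omega$, and correcting them in a thin layer produces the second threshold.

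For the non-linear terms we use compensated compactness, as in \cite{LM,GSR,FGGN,DFSW}. Those works regularise the wave system in space. Here the coefficients are variable and there are up to four fast time scales, so commutators would be hard to control. Instead, we adapt Tartar's Fourier proof of the quadratic theorem \cite{Tar} to the time variable. From a hypothetical defect we extract an exact time-harmonic wave, which is regular enough for direct computation. Two identities then show that its contribution vanishes. They are counterparts of the fact, known for constant coefficients \cite{EM}, that fast waves do not force the potential vorticity. Strong convergence follows from the absence of square integrable waves, in the spirit of the use of the RAGE theorem in \cite{FGN}.

\medbreak
Section \ref{s:result} contains the hypotheses and the statements. Section \ref{s:sing} gives the uniform bounds, the test functions and the constraints on the limit. The main theorem is proved in Section \ref{s:conv}, and the explicit limit systems are derived in Section \ref{s:explicit}. The appendix contains the lemma which selects a time frequency.

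\paragraph*{Some notation and conventions.}
We set $\B_L:=\{x\in\Omega:|x^h|<L\}$. The subscript ``loc'' means ``on every $\B_L$'', and $L^p_T(Y):=L^p(0,T;Y)$. We write $\nabla_h^\perp:=(-\pa_2,\pa_1)$ and $\pa_\varphi:=x^1\pa_2-x^2\pa_1$, and we identify a horizontal vector $\vv^h$ with $(\vv^h,0)$. A function $f$ is \emph{radial} if $\pa_\varphi f=0$. Its vertical mean is $\lan f\ran$ and its angular mean is $\mc Mf$. The bracket of two vector fields is $[\vu,\vv]:=\vu\cdot\nabla\vv-\vv\cdot\nabla\vu$. A star denotes complex conjugation. Integrals without a domain are over $\Omega$, and $\ep$ runs along a sequence tending to $0$.

\section{Setting of the problem and main results}\label{s:result}

\subsection{Formulation of the problem}\label{ss:form}

\subsubsection{Primitive system}
We consider \eqref{NSF}--\eqref{scaling} in bounded Lipschitz domains $\Omega_\ep$ such that $\B_{L_\ep}\subset\Omega_\ep\subset\Omega$ and $L_\ep\to\infty$. In contrast with \cite{DFSW}, no growth rate is imposed on $L_\ep$. The stress tensor is
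$$
\mathbb S(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla^T\vu-\tfrac23\Div\vu\,{\rm Id}\Big)+\mu_b(\vt)\Div\vu\,{\rm Id}\,,
$$
and the entropy production $\sigma$ is a measure on $[0,T]\times\overline\Omega_\ep$ with
\begin{equation}\label{sigma}
\sigma\ge\frac{\ep^{2m}}{\vt}\,\mathbb S(\vt,\nabla\vu):\nabla\vu+\frac{\kappa(\vt)}{\vt^2}|\nabla\vt|^2\,.
\end{equation}
On $\pa\Omega_\ep$ we impose $\vu\cdot\boldsymbol n=0$, $(\mathbb S\boldsymbol n)\times\boldsymbol n=0$ and $\nabla\vt\cdot\boldsymbol n=0$.

\subsubsection{Structural restrictions}
As in \cite{FN,DFSW}, for some $a>0$ and with $y=\vr\vt^{-3/2}$, we take
$$
p=\vt^{5/2}\mathsf P(y)+\frac a3\vt^4\,,\qquad e=\frac{3\vt^{5/2}}{2\vr}\mathsf P(y)+\frac{a\vt^4}\vr\,,\qquad s=\mathsf S(y)+\frac{4a\vt^3}{3\vr}\,.
$$
Here $\mathsf P\in C^1([0,\infty[)\cap C^2(]0,\infty[)$, $\mathsf P(0)=0$, $\mathsf P'>0$ on $[0,\infty[\,$, and
$$
0<\frac{\frac53\mathsf P(y)-y\mathsf P'(y)}y\le C\,,\qquad\lim_{y\to\infty}\frac{\mathsf P(y)}{y^{5/3}}>0\,,\qquad
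\mathsf S'(y)=-\frac32\,\frac{\frac53\mathsf P(y)-y\mathsf P'(y)}{y^2}\,.
$$
The coefficients $\mu,\mu_b,\kappa$ are of class $C^1$. The ratios $\mu/(1+\vt)$ and $\kappa/(1+\vt^3)$ lie between two positive constants, and $0\le\mu_b\le C(1+\vt)$. It follows that $p$, $e$, $s$ are $C^2$ for $\vr,\vt>0$, that the derivatives $p_\vr,p_\vt,s_\vt$ are positive, and that $s_\vr=-p_\vt/\vr^2$.

Fix a temperature $\tb>0$ and put $\bar\mu:=\mu(\tb)$, $\bar\kappa:=\kappa(\tb)$. At $\vt=\tb$ we define the following $C^1$ functions of $\vr$:
$$
\alpha:=\frac{p_\vt}{\vr p_\vr}\,,\qquad c_p:=\tb\Big(s_\vt+\frac{\alpha p_\vt}\vr\Big)\,,\qquad
\mathsf H:=\vr\begin{pmatrix}1/p_\vr&-\alpha\\-\alpha&c_p/\tb\end{pmatrix}.
$$
The symmetric matrix $\mathsf H$ is positive definite, since $\det\mathsf H=\vr^2s_\vt/p_\vr$.

\subsubsection{Analysis of the equilibrium states}
We use the abbreviations
$$
\delta:=\ep^m\,,\qquad b:=\ep^{2(m-n)}\,,\qquad c:=\ep^{m-1}\,,\qquad\lambda:=\max\{b,c\}\,,\qquad\Phi_\ep:=c^2F+bG\,.
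$$
The function $\Pi(\vr):=\int_1^\vr p_\vr(y,\tb)\,dy/y$ is an increasing $C^2$ diffeomorphism from $]0,\infty[$ onto $\R$, because $\mathsf P'(0)>0$ and $\mathsf P(y)/y\to\infty$ at infinity. The equilibrium density is $\rte:=\Pi^{-1}(\Phi_\ep)$. It satisfies $\rte\ge\vr_*:=\Pi^{-1}(-1)$ and
\begin{equation}\label{static}
\nabla p(\rte,\tb)=\rte\nabla\Phi_\ep\,,\qquad\nabla s(\rte,\tb)=-\alpha(\rte)\nabla\Phi_\ep\,.
\end{equation}
If $n>m$, or if $m<1$ and $F\ne0$, the oscillation of $\Phi_\ep$ on any ball tends to infinity. Then no choice of an additive constant in $\Phi_\ep$ keeps $\rte$ between two positive constants.

In the range \eqref{scaling}, define
$$
\bar b:=\lim\frac b\lambda=\mathbf 1_{\{2n\ge m+1\}}\,,\qquad\bar c:=\lim\frac c\lambda=\mathbf 1_{\{2n\le m+1\}}\,,\qquad
\lb:=\lim\lambda=\mathbf 1_{\{m=1\text{ or }n=m\}}\,,
$$
$$
\Pb:=\lim\frac{\Phi_\ep}\lambda=\mathbf 1_{\{m=1\}}F+\bar b\,G\,,\qquad\rt:=\Pi^{-1}(\lb\,\Pb)\,.
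$$
Then $\rte\to\rt$ in $C^2_\loc$. \emph{Unless another argument is indicated, the coefficients $\alpha$, $c_p$, $\mathsf H$, $p_\vr$, $p_\vt$, $s_\vr$, $s_\vt$ are evaluated at $(\rt,\tb)$.} Like $\rt$, they are then functions of $\Pb$.

Besides the acoustic frequency $1/\delta$, we need the frequencies
$$
\omega:=\frac\lambda\delta\ge\frac1\ep\qquad\mbox{and}\qquad\beta:=\frac{c^2}{\ep\lambda}=\ep^{\max\{m,2n-1\}-2}\,.
$$
If $F=0$ we set $\beta:=0$ instead. Let $\bar\beta:=\lim\beta\in\{0,1,\infty\}$.

\subsubsection{Initial data and finite energy weak solutions}
With $H:=\vr(e-\tb s)$, set
$$
\mc E_\ep(\vr,\vt):=H(\vr,\vt)-(\vr-\rte)\,\pa_\vr H(\rte,\tb)-H(\rte,\tb)\,.
$$
The initial data are $\vr_{0,\ep}=\rte+\delta R_{0,\ep}$, $\vu_{0,\ep}$ and $\vt_{0,\ep}=\tb+\delta\Theta_{0,\ep}$. After extension by zero, we assume that
$$
(R_{0,\ep},\vu_{0,\ep},\Theta_{0,\ep})\stackrel*\rightharpoonup(R_0,\vu_0,\Theta_0)\ \mbox{ in }L^\infty(\Omega)\,,\qquad
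\int_{\Omega_\ep}\Big(\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+\frac{\mc E_\ep(\vr_{0,\ep},\vt_{0,\ep})}{\delta^2}\Big)\le E_0\,.
$$
Up to extraction, the ill-prepared data of \cite{DFSW} satisfy these conditions. We put $\Upsilon_0:=\rt\,(s_\vr R_0+s_\vt\Theta_0)$.

Fix $T>0$. We consider finite energy weak solutions $(\vre,\ue,\vte)$ in the sense of \cite{FN,DFSW}, to which we refer for existence. We use only the following properties.
\begin{itemize}
\item $\vre\ge0$, $\vte>0$, and $\ue,\vte,\log\vte\in L^2_T(H^1(\Omega_\ep))$, with $\ue\cdot\boldsymbol n=0$.
\item The equations \eqref{NSF} and the initial conditions hold weakly, with a measure $\sigma_\ep$ satisfying \eqref{sigma}. Test functions are $C^1$ up to the boundary, and tangent to it in the momentum equation.
\item For almost every $t$, the dissipation balance holds:
\begin{equation}\label{dissip}
\int_{\Omega_\ep}\Big(\frac12\vre|\ue|^2+\frac{\mc E_\ep(\vre,\vte)}{\delta^2}\Big)(t)+\frac\tb{\delta^2}\,\sigma_\ep\big([0,t]\times\overline\Omega_\ep\big)\le E_0\,.
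\end{equation}
\end{itemize}

\subsection{Main results}

A \emph{state} is a triple $w=(\vu,q,\theta)\in\mc X:=H^1_\loc\times L^2_\loc\times H^1_\loc$ with $u^3=0$ on $\pa\Omega$. Here $\rt q$ and $\theta$ represent the fluctuations of pressure and temperature. The fluctuations of density $r=r[w]$ and of entropy $S=S[w]$, and the energy product with a triple $z=(\vv,\zeta,\eta)$, are
$$
\binom rS:=\mathsf H\binom q\theta\,,\qquad\quad(w|z):=\int\big(\rt\,\vu\cdot\vv+r\zeta+S\eta\big)\,.
$$

\begin{definition}\label{d:K}
A state $w$ is \emph{balanced} if, for some $Y\in H^1_\loc$,
\begin{align}
&\Div(\rt\vu)=0\,,\qquad\vu\cdot\nabla\Pb=0\,,\label{K1}\\
&\bar c\,\e\times\vu+\nabla Y+\alpha\theta\nabla\Pb=0\,,\qquad q=\lb Y\,,\label{K2}
\end{align}
and if, in the case $\bar\beta=\infty$, one also has
\begin{equation}\label{K3}
\vu\cdot\nabla F=0\ \mbox{ on }\pa\Omega\,,\qquad\pa_\varphi\lan r\ran=0\,.
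\end{equation}
A \emph{test state} is a balanced state $z=(\vv,\zeta,\eta)$ such that $\rt\vv$, $\rt\zeta$ and $r[z]$ belong to $C^\infty_c(\overline\Omega)$.
\end{definition}

Lemma \ref{l:test} lists all test states. The convective, diffusive and boundary forms are
$$
\mc N(w;z):=\int\big(\rt\,\vu\otimes\vu:\nabla\vv+S\,\vu\cdot\nabla\eta\big)\,,\qquad
\mc D(w,z):=\int\Big(\bar\mu\nabla\vu:\nabla\vv+\frac{\bar\kappa}\tb\nabla\theta\cdot\nabla\eta\Big)\,,
$$
$$
\mc B(\vu,\psi):=\int_{\R^2}\big[\psi\,\vu\cdot\nabla F\big]_{x^3=0}^{x^3=1}\,dx^h\,.
$$
The centrifugal form $\mc C$ is zero if $\bar\beta\ne1$. If $\bar\beta=1$, then $m>1$, and we set
$$
\mc C(w,z):=\begin{cases}\displaystyle\int\alpha\,(\eta\vu-\theta\vv)\cdot\nabla F&\mbox{if }\Pb=0\,,\\[1.5ex]
-\mc B(\vu,\psi)&\mbox{if }\Pb=G\,,\mbox{ where }\rt\vv=-\nabla_h^\perp\psi\,,\ \psi\in C_c^\infty(\overline\Omega)\,.\end{cases}
$$

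\begin{theorem}\label{th:main}
Let $m\ge1$ and $0\le n\le m$, and let $F=|x^h|^2$ or $F=0$. Under the hypotheses of Subsection \ref{ss:form}, one has, along a subsequence,
$$
\frac{\vre-\rte}{\ep^m}\stackrel*\rightharpoonup R\ \mbox{ in }L^\infty_T(L^{5/3}_\loc)\,,\qquad
\ue\rightharpoonup\U\ \mbox{ and }\ \frac{\vte-\tb}{\ep^m}\rightharpoonup\Theta\ \mbox{ in }L^2_T(H^1_\loc)\,.
$$
For any such subsequence, set $Q:=(p_\vr R+p_\vt\Theta)/\rt$ and $W:=(\U,Q,\Theta)$.
\begin{enumerate}[(i)]
\item For almost every $t$, the state $W(t)$ is balanced and $(W(t)|W(t))\le2E_0$.
\item For every test state $z=(\vv,\zeta,\eta)$, the function $(W|z)$ belongs to $H^1(0,T)$, and
\begin{equation}\label{limit}
\frac d{dt}(W|z)=\mc N(W;z)-\mc D(W,z)+\mc C(W,z)\,.
\end{equation}
Its value at $t=0$ is $\ \mc I(z):=\int(\rt\,\vu_0\cdot\vv+R_0\zeta+\Upsilon_0\eta)$.
\item If $\Pb=0$, that is, if $2n<m+1$ and either $m>1$ or $F=0$, then $\ue\to\U$ strongly in $L^2_T(L^2_\loc)$.
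\end{enumerate}
\end{theorem}

The unknown and the test states obey the same constraints, so \eqref{limit} is a closed system in variational form. The next two statements make it explicit in the cases which, for $n=m/2$, were missing from \cite{DFSW}. We denote by $\mc P$ the orthogonal projection of $L^2(\R^2;\R^2)$ onto the \emph{circular} fields $f(|x^h|)(x^h)^\perp$.

\begin{theorem}\label{th:circ}
Let $F=|x^h|^2$, $1<m<2$ and $2n<m+1$. Then $\U=\U^h(t,x^h)$ is circular, $R=-\alpha\Theta$, the mean $\lan\Theta\ran$ is radial, and in the weak sense
$$
\pa_t\U=\bar\mu\Delta_h\U\,,\qquad c_p\big(\pa_t\Theta+\U\cdot\nabla_h\Theta\big)=\bar\kappa\Delta\Theta\,,\qquad\pa_3\Theta_{|\pa\Omega}=0\,,
$$
$$
\U_{|t=0}=\mc P\lan\vu_0^h\ran\,,\qquad\Theta_{|t=0}=\frac\tb{c_p}\big(\Upsilon_0-\lan\Upsilon_0\ran+\mc M\lan\Upsilon_0\ran\big)\,.
$$
The limit is unique, so the whole sequence converges.
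\end{theorem}

\begin{theorem}\label{th:iso}
Let $F=|x^h|^2$, $m=1$ and $n<1$. Then $\rt=\Pi^{-1}(F)$, $Q=Q(t,|x^h|)$ and $\U=A\,(x^h)^\perp+U^3\e$, where, for $x^h\neq0$,
\begin{equation}\label{thermal}
A=\frac{x^h\cdot\nabla_hQ}{|x^h|^2}+2\alpha\Theta\,,\qquad\pa_\varphi A+\pa_3U^3=0\,.
\end{equation}
The evolution is given by \eqref{limit} with $\mc C=0$. There are compactly supported initial perturbations for which $\pa_3U^3$ does not vanish identically on $]0,t_0[\,\times\Omega$, for any $t_0>0$.
\end{theorem}

Thus the planar limit found in \cite{FGGN} does not persist for heat-conducting fluids. The last statement concerns the regimes with stronger gravity.

\begin{theorem}\label{th:strat}
Let $F=|x^h|^2$ or $F=0$. The following relations hold in $\mc D'(]0,T[\,\times\Omega)$.
\begin{enumerate}[(i)]
\item If $m>1$ and $2n=m+1$, then $Q=0$, $\U=\nabla_h^\perp Y$, $\alpha\Theta=\pa_3Y$ and
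$$
(\pa_t+\U\cdot\nabla_h)\Big(\Delta_hY+\frac{c_p}{\alpha^2\tb}\pa_3^2Y\Big)=\Delta\Big(\bar\mu\Delta_hY+\frac{\bar\kappa}{\alpha^2\tb}\pa_3^2Y\Big)\,.
$$
\item If $2n>m+1$, then $R=\Theta=U^3=0$, $\Div_h\U=0$ and
$$
\rt\,(\pa_t+\U\cdot\nabla_h)\curl_h\U=\bar\mu\Delta\curl_h\U\,.
$$
Here $\rt=1$ if $n<m$, and $\rt=\Pi^{-1}(-x^3)$ if $n=m$.
\item If $m=n=1$, then $\rt\,\U=\nabla(\rt Q)\times\nabla(F+G)$ and $R=-\pa_3(\rt Q)$, so \eqref{limit} is an equation for $Q$ alone.
\end{enumerate}
\end{theorem}

The boundary conditions are contained in \eqref{K3} and \eqref{limit}. For instance, for smooth solutions in case (ii) with $\bar\beta<\infty$, they read $\bar\mu\,\pa_3\curl_h\U+\bar\beta\rt\,\U\cdot\nabla F=0$ on $\pa\Omega$.

\begin{remark}
If $\Pb=0$, $m>1$ and $\bar\beta<\infty$, then \eqref{limit} is the Oberbeck-Boussinesq system of \cite{DFSW}, whose density variable is $R+\lim(\rte-1)/\ep^m$. If $\Pb=0$ and $m=1$, then $\U=\nabla_h^\perp Q$ and, with $\Upsilon:=S[W]$,
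$$
\pa_t\big(\lan R\ran-\Delta_hQ\big)-\U\cdot\nabla_h\Delta_hQ+\bar\mu\Delta_h^2Q=0\,,\qquad\pa_t\Upsilon+\U\cdot\nabla_h\Upsilon=\frac{\bar\kappa}\tb\Delta\Theta\,.
$$
Here $\lan R\ran$ is a combination of $Q$ and $\lan\Upsilon\ran$. The contribution of $\lan\Upsilon\ran$ is absent from the May 2020 preprint of \cite{DFSW}, where the corresponding source term carries an extra factor $\ep$ in Subsection 5.3.
\end{remark}

\section{Analysis of the singular perturbation}\label{s:sing}

\subsection{Uniform bounds}\label{ss:bounds}

Set $\Ve:=\vre\ue$ and
$$
r_\ep:=\frac{\vre-\rte}\delta\,,\quad\Theta_\ep:=\frac{\vte-\tb}\delta\,,\quad
q_\ep:=\frac{p(\vre,\vte)-p(\rte,\tb)}{\delta\,\rte}\,,\quad S_\ep:=\vre\frac{s(\vre,\vte)-s(\rte,\tb)}\delta\,.
$$
The \emph{essential set} is defined by $|\vre-\rte|\le\vr_*/2$ and $|\vte-\tb|\le\tb/2$, and its complement is the \emph{residual set}. We write $f=[f]_\ess+[f]_\res$ for the corresponding splitting. Unless stated otherwise, norms are taken on a fixed $\B_L$, constants depend on $L$, and $\ep$ is small.

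We use two results from \cite{FN}. First, as $\rte$ stays in a compact subset of $]0,\infty[\,$, the function $C\mc E_\ep$ dominates $|\vr-\rte|^2+|\vt-\tb|^2$ on the essential set and $1+\vr e+\vr|s|$ on the residual set (Proposition 3.2 and Lemma 5.1 there). Second, if $\vr\ge0$ is bounded in $L^{5/3}$ and its integral is bounded below by a positive constant, then (Theorem 10.17 there)
$$
\|\vu\|_{H^1}\le C\big\|\nabla\vu+\nabla^T\vu-\tfrac23\Div\vu\,{\rm Id}\big\|_{L^2}+C\|\vr\vu\|_{L^1}\,.
$$
Since $\vr^{5/3}+\vt^4+p\le C\vr e$, the first result and \eqref{dissip} give
\begin{align}
&\|\sqrt{\vre}\,\ue\|_{L^\infty_T(L^2(\Omega_\ep))}\le C\,,\qquad\sigma_\ep\big([0,T[\,\times\overline\Omega_\ep\big)\le C\delta^2\,,\label{b1}\\
&\big\|[(r_\ep,\Theta_\ep,q_\ep,S_\ep)]_\ess\big\|_{L^\infty_T(L^2)}\le C\,,\qquad
\big\|[1+\vre^{5/3}+\vte^4+p+\vre|s|]_\res\big\|_{L^\infty_T(L^1)}\le C\delta^2\,.\label{b2}
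\end{align}
In particular $r_\ep$ is bounded in $L^\infty_T(L^{5/3})$. Next we use \eqref{sigma}, the second result, and Poincar\'e's inequality (the essential set fills at least half of $\B_L$). We obtain
\begin{equation}\label{b3}
\big\|\big(\ue\,,\ \Theta_\ep\,,\ \delta^{-1}\log(\vte/\tb)\big)\big\|_{L^2_T(H^1)}\le C\,.
\end{equation}

\begin{lemma}\label{l:lin}
One has
\begin{equation}\label{lin}
\binom{r_\ep}{S_\ep}-\mathsf H(\rte)\binom{q_\ep}{\Theta_\ep}=O(\delta)\ \mbox{ in }L^\infty_T(L^1)\,,\qquad\Ve-\rte\ue=O(\delta)\ \mbox{ in }L^2_T(L^1)\,.
\end{equation}
Moreover, the following quantities tend to $0$ in $L^2_T(L^1)$:
$$
[q_\ep]_\res\,,\qquad\mathbb S(\vte,\nabla\ue)-\mathbb S(\tb,\nabla\ue)\,,\qquad\Big(\frac{\kappa(\vte)}{\vte}-\frac{\bar\kappa}\tb\Big)\nabla\Theta_\ep\,,\qquad[S_\ep]_\res\,\ue\,.
$$
\end{lemma}

\begin{proof}
By \eqref{b2}, the residual parts of $r_\ep,\Theta_\ep,q_\ep,S_\ep$ are $O(\delta)$ in $L^\infty_T(L^1)$. On the essential set, Taylor's formula at $(\rte,\tb)$ gives $\rte q_\ep=p_\vr r_\ep+p_\vt\Theta_\ep$ and $S_\ep=\rte(s_\vr r_\ep+s_\vt\Theta_\ep)$, with coefficients at $\rte$ and errors at most $C\delta(r_\ep^2+\Theta_\ep^2)$. This is the first relation in \eqref{lin}. The second one is $\Ve-\rte\ue=\delta r_\ep\ue$.

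The viscous and thermal errors are bounded pointwise by
$$
C\big(\delta|[\Theta_\ep]_\ess|+[1+\vte^2]_\res\big)\big(|\nabla\ue|+|\nabla\Theta_\ep|+\delta^{-1}|\nabla\log\vte|\big)\,,
$$
and the first factor is $O(\delta)$ in $L^\infty_T(L^2)$. Finally, $|\mathsf S'(y)|\le C/y$ gives
$$
|[S_\ep]_\res\ue|\le\frac C\delta\big[\vre+\vre|\log\vre|+\vte^3\big]_\res|\ue|+C\,[\sqrt{\vre}]_\res\,|\sqrt{\vre}\,\ue|\,\frac{|\log(\vte/\tb)|}\delta\,.
$$
The first bracket is $O(\delta^{5/3})$ in $L^\infty_T(L^{6/5})$ and the second is $O(\delta^{2/3})$ in $L^\infty_T(L^3)$. We conclude by \eqref{b1}, \eqref{b3} and $H^1\subset L^6$.
\end{proof}

The states $w_\ep:=(\ue,[q_\ep]_\ess,\Theta_\ep)$ are bounded in $L^2_T(\mc X)$. By Lemma \ref{l:lin},
\begin{equation}\label{rS}
r_\ep-r[w_\ep]\to0\,,\qquad S_\ep-S[w_\ep]\to0\,,\qquad\Ve-\rt\ue\to0\qquad\mbox{in }L^2_T(L^1_\loc)\,.
\end{equation}
After extraction, $w_\ep\rightharpoonup W=(\U,Q,\Theta)$. The weak convergences of Theorem \ref{th:main} follow, with $R=r[W]$, which is equivalent to $\rt Q=p_\vr R+p_\vt\Theta$.

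On the subset of $\B_L$ where $|\vre-\rte|+|\vte-\tb|\le\sqrt\delta$, Taylor's formula gives
$$
\delta^{-2}\mc E_\ep(\vre,\vte)\ge\big(\tfrac12-o(1)\big)\big(p_\vr r_\ep^2/\rt+\rt s_\vt\Theta_\ep^2\big)\,.
$$
The complement has measure $O(\delta)$ and does not affect the weak limits. Every state satisfies $rq+S\theta=p_\vr r^2/\rt+\rt s_\vt\theta^2$. Lower semicontinuity in \eqref{dissip}, followed by $L\to\infty$, therefore yields
\begin{equation}\label{finite}
(W(t)|W(t))\le2E_0\qquad\mbox{for almost every }t\,.
\end{equation}

\subsection{Formulation of the wave system}

From now on, for functions of time, the symbols $O$ and $o$ refer to the norm of $L^2(0,T)$. For a triple $z=(\vv,\zeta,\eta)\in C^1_c(\overline\Omega)$, define
\begin{align*}
X_\ep(z)&:=\int\big(\Ve\cdot\vv+r_\ep\zeta+S_\ep\eta\big)-\frac1\delta\int_{[0,t]\times\overline\Omega_\ep}\eta\,d\sigma_\ep\,,\\
\mc L_\ep(z)&:=\int\Ve\cdot\big(c\,\e\times\vv+\nabla\zeta+\alpha(\rte)\eta\nabla\Phi_\ep\big)+\int\big(\rte q_\ep\Div\vv+r_\ep\vv\cdot\nabla\Phi_\ep\big)\,,\\
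\mc R_\ep(z)&:=\int\big(\vre\ue\otimes\ue-\mathbb S(\vte,\nabla\ue)\big):\nabla\vv+\int\Big(S_\ep\ue-\frac{\kappa(\vte)}{\vte}\nabla\Theta_\ep\Big)\cdot\nabla\eta\,.
\end{align*}
Suppose that $v^3=0$ on $\pa\Omega$. We test the momentum equation with $\vv$, the mass equation with $(\zeta-s(\rte,\tb)\eta)/\delta$ and the entropy equation with $\eta/\delta$. Using \eqref{static}, we find that $X_\ep(z)\in H^1(0,T)$ and
\begin{equation}\label{master}
\frac d{dt}X_\ep(z)=\frac1\delta\mc L_\ep(z)+\mc R_\ep(z)\,.
\end{equation}
The initial value is the first integral in $X_\ep(z)$ computed on the data; we call this integral $X^0_\ep(z)$. The second integral in $\mc L_\ep$ also equals
\begin{equation}\label{buoy}
\int\big(q_\ep\Div(\rte\vv)-B_\ep\,\vv\cdot\nabla\Phi_\ep\big)\,,\qquad B_\ep:=\frac{\rte q_\ep}{p_\vr(\rte,\tb)}-r_\ep\,,
\end{equation}
and \eqref{lin} shows that $B_\ep=\rte\alpha(\rte)\Theta_\ep+O(\delta)$ in $L^\infty_T(L^1_\loc)$.

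If $z_\ep\to z$ in $C^1$, with supports in a fixed compact set, Subsection \ref{ss:bounds} and Taylor's formula for the data give
\begin{equation}\label{approx}
X_\ep(z_\ep)=(w_\ep|z)+o(1)\,,\qquad X^0_\ep(z_\ep)\to\mc I(z)\,,\qquad\mc R_\ep(z_\ep)=\mc R_\ep(z)+o(1)=O(1)\,.
\end{equation}
Let $\zeta,\eta,\vm\in C_c^\infty(\Omega)$. We apply \eqref{master} to $(0,\zeta,0)$, $(0,0,\eta)$ and $(\vm/\rte,0,0)$. Since $\omega\to\infty$, we get
\begin{align}
\frac d{dt}\Big(\int r[w_\ep]\zeta+o(1)\Big)&=\frac1\delta\Big(\int\rt\,\ue\cdot\nabla\zeta+o(1)\Big)\,,\label{W1}\\
\frac d{dt}\Big(\int S[w_\ep]\eta+o(1)\Big)&=\omega\Big(\int\rt\alpha\,\eta\,\ue\cdot\nabla\Pb+o(1)\Big)\,,\label{W2}\\
\frac d{dt}\Big(\int\ue\cdot\vm+o(1)\Big)&=\frac1\delta\Big(\int[q_\ep]_\ess\Div\vm+o(1)\Big)\notag\\
&\qquad-\omega\Big(\int\big(\bar c\,\e\times\ue+\alpha\Theta_\ep\nabla\Pb\big)\cdot\vm+o(1)\Big)\,.\label{W3}
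\end{align}
By \eqref{buoy}, the whole term with the factor $1/\delta$ in \eqref{W3} is absent when $\Div\vm=0$.

\subsection{Test states and slow quantities}

It is convenient to describe a triple by its momentum, pressure and density. We write
$$
\{\vm,\pi,r\}:=\Big(\frac{\vm}{\rt}\,,\ \frac\pi{\rt}\,,\ \frac{\pi-p_\vr r}{p_\vt}\Big)\,,
$$
and $\{\vm,\pi,r\}_\ep$ for the same expression with $\rte$ in place of $\rt$, also in the coefficients. In these variables, with $P:=\rt Y$, condition \eqref{K2} reads
\begin{equation}\label{K2'}
\bar c\,\e\times\vm+\nabla P=r\nabla\Pb\,,\qquad\pi=\lb P\,.
\end{equation}
In the same way, \eqref{static} and \eqref{buoy} give
\begin{equation}\label{L'}
\mc L_\ep\big(\{\vm,\pi,r\}_\ep\big)=\int\frac{\Ve}{\rte}\cdot\big(c\,\e\times\vm+\nabla\pi-r\nabla\Phi_\ep\big)+\int\Big(q_\ep\Div\vm-\frac{B_\ep}{\rte}\,\vm\cdot\nabla\Phi_\ep\Big)\,.
\end{equation}
For $\psi\in C_c^\infty(\overline\Omega)$, $\phi\in C_c^\infty(\R^2)$ and $g\in C_c^\infty(\R)$, set
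\begin{gather*}
z[\psi]:=\big\{\nabla\Pb\times\nabla\psi\,,\ -\lb\bar b\bar c\,\psi\,,\ \bar c\,\pa_3\psi\big\}\,,\\
z^\flat[\phi]:=\big(\nabla_h^\perp\phi\,,\ \lb\bar c\,\phi\,,\ 0\big)\,,\qquad\quad z^\sharp[g]:=\big\{0\,,\ g(F)\,,\ g'(F)\big\}\,.
\end{gather*}
We shall use the identity
\begin{equation}\label{cross}
\e\times(\nabla f\times\nabla\psi)=\pa_3\psi\,\nabla f-\pa_3f\,\nabla\psi\,.
\end{equation}
It shows that $z[\psi]$ satisfies \eqref{K2'} with $P=-\bar b\bar c\,\psi$.

\begin{lemma}\label{l:test}
The test states are the triples
$$
z[\psi]\ \mbox{ if }\bar b=1\,,\qquad z[\psi]+z^\flat[\phi]\ \mbox{ if }\Pb=0\,,\qquad z[\psi]+z^\sharp[g]\ \mbox{ if }\Pb=F\ne0\,,
$$
where, in the case $\bar\beta=\infty$, the function $\phi$ and the two traces of $\psi$ on $\pa\Omega$ are radial.
\end{lemma}

\begin{proof}
These triples satisfy Definition \ref{d:K} by inspection; note that $\bar\beta=\infty$ when $m=1$ and $F\neq0$. Conversely, let $z=\{\vm,\pi,r\}$ be a test state. By \eqref{K2'}, we may take $P\in C_c^\infty(\overline\Omega)$.

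If $\bar b=\bar c=1$, put $\psi:=-P$. The third component of \eqref{K2'} gives $r=\pa_3\psi$. Hence $z-z[\psi]=\{\vm',0,0\}$, with $\e\times\vm'=0$ and $\vm'\cdot\nabla\Pb=0$. So $\vm'=0$.

If $\bar b=1$ and $\bar c=0$, then $\Pb=G$ and $\nabla_hP=0$. Thus $P=\pi=r=0$. The field $\vm$ is horizontal and solenoidal, so $\vm=-\nabla_h^\perp\psi=\nabla G\times\nabla\psi$ with $\psi\in C_c^\infty(\overline\Omega)$. In both these cases, if $\bar\beta=\infty$, then $2\pa_\varphi\psi=\vm\cdot\nabla F$ vanishes on $\pa\Omega$.

If $\bar b=0$, then $\bar c=1$ and $P=P(x^h)$. When $\Pb=0$, we have $\vm^h=\nabla_h^\perp P$ and we subtract $z^\flat[P]$ from $z$; by \eqref{K3}, $P$ is radial if $\bar\beta=\infty$. When $\Pb=F\neq0$, we have $\pa_\varphi P=-\vm\cdot x^h=0$. A smooth even function is a smooth function of the square \cite{Whi}, so $P=g(F)$, and we subtract $z^\sharp[g]$. In both situations we are reduced to $P=0$. Put $\psi:=\int_0^{x^3}r$, whose traces are radial if $\bar\beta=\infty$, by \eqref{K3}. Then $z-z[\psi]=\{\vm',0,0\}$, where $\vm'$ is vertical, solenoidal and tangent to $\pa\Omega$. So $\vm'=0$.
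\end{proof}

\begin{proposition}\label{p:slow}
In each of the cases below there is $x_\ep\in H^1(0,T)$ such that
$$
x_\ep=(w_\ep|z)+o(1)\,,\qquad x_\ep(0)\to\mc I(z)\,,\qquad x_\ep'=\mc R_\ep(z)+f_\ep+o(1)\,.
$$
\begin{enumerate}[(a)]
\item $z=z[\psi]$, where $F=0$ or $\psi$ has radial traces; or $z=z^\sharp[g]$, where $\Pb=F\ne0$. Then $f_\ep=0$.
\item $z=z^\flat[\phi]$. Then $f_\ep=0$ if $F=0$ or $\phi$ is radial, and in general
$$
f_\ep=\ep^{m-2}\Big(\int r[w_\ep]\,\nabla F\cdot\nabla_h^\perp\phi+o(1)\Big)\,.
$$
\item $z=z[\psi]$, where $F\ne0$, $m>1$ and $\psi$ is arbitrary. Then $f_\ep=-\beta\big(\mc B(\ue,\psi)+o(1)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The triples
$$
z_\ep[\psi]:=\lambda^{-1}\big\{\nabla\Phi_\ep\times\nabla\psi\,,\ -bc\,\psi\,,\ c\,\pa_3\psi\big\}_\ep
$$
converge to $z[\psi]$ in $C^1$. By \eqref{L'} and \eqref{cross}, $\mc L_\ep(z_\ep[\psi])=0$ for every $\psi$. The vertical momentum is $(c^2/\lambda)(\nabla F\times\nabla\psi)^3$, and it vanishes on $\pa\Omega$ under the assumptions of (a). So \eqref{master} and \eqref{approx} apply. For $z^\sharp[g]$ we use $\{0,g(\Phi_\ep),g'(\Phi_\ep)\}_\ep$, on which $\mc L_\ep$ vanishes too.

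(b) Take $z_\ep=(\nabla_h^\perp\phi,c\phi,0)$. The definition of $\mc L_\ep$ gives $\mc L_\ep(z_\ep)=c^2\int r_\ep\nabla F\cdot\nabla_h^\perp\phi$, and $c^2/\delta=\ep^{m-2}$.

(c) Let $h:=\ep^{5/9}$, so that $\delta=o(h)$. Choose a smooth $\xi(x^3)$ with $\xi(0)=\xi(1)=1$, supported within distance $h$ of $\{0,1\}$, and with $|\xi^{(j)}|\le Ch^{-j}$ for $j\le2$. Set
$$
\vy:=\rte^{-1}\,\nabla F\times\nabla(\xi\psi)\,,\qquad z_\ep:=z_\ep[\psi]-\ep\beta\,(\vy,0,0)\,,\qquad x_\ep:=X_\ep(z_\ep)\,.
$$
As $\ep\beta=c^2/\lambda$, the velocity of $z_\ep$ is tangent to $\pa\Omega$, and \eqref{master} holds for $z_\ep$. The field $\vy$ is supported in a layer $\Lambda:=\{x\in\B_L:{\rm dist}(x,\pa\Omega)\leq h\}$, and $|y^3|+h|\vy|+h^2|\nabla\vy|\le C$. We estimate its contribution to each term, using $\|f\|_{L^1(\Lambda)}\le Ch\|f\|_{H^1(\B_L)}$.

By \eqref{b3} and \eqref{lin}, $X_\ep(\vy,0,0)=O(1)$. The number $X^0_\ep(\vy,0,0)$ is bounded because the data are. Since $\ep\beta\le c\to0$, the claims on $x_\ep$ and $x_\ep(0)$ follow.

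By \eqref{b1} and \eqref{b2},
\begin{align*}
\int_\Lambda\big(\vre|\ue|^2+|\mathbb S(\vte,\nabla\ue)|\big)
&\le\|\sqrt{\vre}\|_{L^3(\Lambda)}\|\sqrt{\vre}\ue\|_{L^2}\|\ue\|_{L^6}+C\|1+\vte\|_{L^2(\Lambda)}\|\nabla\ue\|_{L^2}\\
&\le Ch^{1/3}\|\ue\|_{H^1}\,.
\end{align*}
Hence $\ep\mc R_\ep(\vy,0,0)=O(\ep h^{-5/3})=O(\ep^{2/27})$.

Finally, \eqref{L'}, \eqref{cross} and $\ep/\delta=1/c$ give
$$
\frac\ep\delta\mc L_\ep(\vy,0,0)=\int\frac{\Ve}{\rte}\cdot\nabla F\ \pa_3(\xi\psi)+\frac bc\int B_\ep\,y^3\,.
$$
In the first integral we replace $\Ve/\rte$ by $\ue$, with an error $O(\delta/h)$, and integrate by parts in $x^3$. The result is $\mc B(\ue,\psi)+O(h^{1/2})$. The second term is $O(bh/c)$. After multiplication by $\beta$ it is $o(1+\beta)$, because
$$
\frac\beta{1+\beta}\,\frac{bh}c\le\sqrt\beta\ \frac{bh}c\le h\sqrt{\frac b\ep}\le\ep^{1/18}\,.
$$
This proves (c).
\end{proof}

\subsection{Constraints on the limit}

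We now prove Theorem \ref{th:main}(i). Multiply \eqref{W1} by $\delta$ and \eqref{W2} by $1/\omega$, and pass to the limit in $\mc D'(]0,T[)$. Since $\alpha>0$, we obtain \eqref{K1}. Divide \eqref{W3} by $\omega$, for solenoidal $\vm$. By de Rham's theorem, this gives the first relation in \eqref{K2}. Multiplying \eqref{W3} by $\delta$, for general $\vm$, we get $\nabla Q=\lb\nabla Y$. If $\lb=1$ we take $Y=Q$. If $\lb=0$, then $Q$ is constant in space, and it vanishes by \eqref{finite}.

Let $\bar\beta=\infty$, so that $F\neq0$ and $m<2$. We have $\nabla F\cdot\nabla_h^\perp\phi=-2\pa_\varphi\phi$. Thus Proposition \ref{p:slow}(b), divided by $\ep^{m-2}$, shows that $\lan R\ran$ is radial. If $m>1$, Proposition \ref{p:slow}(c), divided by $\beta$, gives $\U\cdot\nabla F=0$ on $\pa\Omega$. If $m=1$, this follows from \eqref{K1} and $U^3_{|\pa\Omega}=0$.

\section{Convergence in the whole range of parameters}\label{s:conv}

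The main point is the following statement.

\begin{proposition}\label{p:conv}
For every test state $z$, $\mc N(w_\ep;z)\to\mc N(W;z)$ in $\mc D'(]0,T[)$. If $\Pb=0$, then $\ue\to\U$ in $L^2_T(L^2_\loc)$.
\end{proposition}

Its proof occupies the next three subsections. Linear and bilinear forms are extended to complex states by linearity. A quadratic form $N$ is extended by $N(w_1+iw_2):=N(w_1)+N(w_2)$. In particular,
$$
\mc N(w;z)=\re\int\Big(\rt\,\vu\cdot(\vu^*\cdot\nabla\vv)+S\,\vu^*\cdot\nabla\eta\Big)\,.
$$

\subsection{Description of the oscillations}

Assume that Proposition \ref{p:conv} fails. If $\Pb\ne0$, take $N:=\mc N(\cdot\,;z)$ for a test state $z$ for which convergence fails. If $\Pb=0$, the second assertion implies the first, so it must fail on some $\B_L$, and we take $N(w):=\int_{\B_L}|\vu|^2$. By Rellich's theorem, $N$ is weakly sequentially continuous on $\mc X$.

In both cases, $\int_0^T\chi^2N(w_\ep)\,dt\not\to\int_0^T\chi^2N(W)\,dt$ for some real $\chi\in C_c^\infty(]0,T[)$. In the first case this follows by polarisation in $\chi$. In the second case, note that
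\begin{equation}\label{sqrt}
(\sqrt{\vre}-\sqrt{\rt})\,\ue\to0\qquad\mbox{in }L^2_T(L^2_\loc)\,,
\end{equation}
since $\vre\to\rt$ in $L^\infty_T(L^{3/2}_\loc)$. By \eqref{b1}, the $L^2$ norm of $\ue$ therefore cannot concentrate at $t=0$ or $t=T$.

We apply Lemma \ref{l:freq} to the following countable list of sequences:
\begin{itemize}
\item the restrictions of $w_\ep$ to $\B_L$, for $L\in\mathbb N$, and $\mathbf 1_{\Omega_\ep}\sqrt{\vre}\,\ue$ with values in $L^2(\Omega)$;
\item the terms $\mc R_\ep(z)$ of Proposition \ref{p:slow};
\item the sequences \eqref{sqrt} and all the terms $o(1)$ in \eqref{W1}--\eqref{W3} and Proposition \ref{p:slow}, each divided by its norm when this is not zero.
\end{itemize}
Here the test functions range over countable dense subsets of the classes used there, including the subclasses of solenoidal $\vm$, of radial $\phi$ and of $\psi\in C_c^\infty(\Omega)$. A sequence defined only for small $\ep$ is completed by zero.

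We obtain frequencies $\tau=\tau_\ep$ with $|\tau|\to\infty$, and operators $\mc T_\ep$. After a further extraction, $\mc T_\ep w_\ep$ converges weakly in $\mc X$ to a complex state $w=(\vu,q,\theta)$ with
\begin{equation}\label{contra}
|N(w)|=1\,,\qquad\sqrt{\rt}\,\vu\in L^2(\Omega)\,.
\end{equation}
We shall prove that $N(w)=0$, which is a contradiction. We write $r=r[w]$ and $S=S[w]$.

The operators $\mc T_\ep$ and $\mc T'_\ep$ map the terms $O(1)$ and $o(1)$ of our list to bounded and null sequences of numbers, respectively. Moreover $\mc T_\ep(x')=i\tau\mc T_\ep x-\mc T'_\ep x$. Consequently, \emph{the relations \eqref{W1}--\eqref{W3} and the equations for $x_\ep'$ in Proposition \ref{p:slow} remain true with $w$ in place of $w_\ep$, $i\tau$ in place of $d/dt$, and a bounded sequence in place of $\mc R_\ep(z)$}. The limit relations that we draw from them extend to all test functions by density. After extraction, one of two cases occurs.

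\paragraph*{Fast waves: $\omega/\tau\to\nu\in\R$.}
Let $M:=\lim\delta\tau\in[-\infty,\infty]$. If $M$ is infinite, then $\nu=0$, and \eqref{W3} divided by $\tau$ gives $\vu=0$, contrary to \eqref{contra}. So $M$ is finite. We multiply \eqref{W1} by $\delta$ and divide \eqref{W2} by $\tau$. We divide \eqref{W3} by $\tau$ for solenoidal $\vm$, and multiply it by $\delta$ for general $\vm$. For some $Y$, we obtain
\begin{align}
&iMr+\Div(\rt\vu)=0\,,\qquad iS=\nu\rt\alpha\,\vu\cdot\nabla\Pb\,,\label{F1}\\
&i\vu+\nu\bar c\,\e\times\vu+\nabla Y+\nu\alpha\theta\nabla\Pb=0\,,\qquad\nabla q=M\nabla Y\,.\label{F2}
\end{align}

\paragraph*{Slow waves: $\tau/\omega\to0$.}
Then $\delta\tau\to0$. As for the weak limit, \eqref{W1}--\eqref{W3} give
\begin{equation}\label{S1}
\Div\vu=0\,,\qquad\vu\cdot\nabla\Pb=0\,,\qquad\bar c\,\e\times\vu+\nabla Y+\alpha\theta\nabla\Pb=0\,,\qquad\nabla q=\lb\nabla Y\,.
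\end{equation}
Let $(\hat\tau,\hat\beta):=\lim(\tau,\beta)/(|\tau|+\beta)$. These numbers are real and not both zero, and $\hat\beta\ne0$ implies $\bar\beta=\infty$. Dividing the equations of Proposition \ref{p:slow} by $\tau$ or by $|\tau|+\beta$, we get
\begin{align}
(w|z[\psi])&=0\qquad\mbox{for }\psi\in C_c^\infty(\Omega)\,,\label{S2}\\
i\hat\tau\,(w|z[\psi])+\hat\beta\,\mc B(\vu,\psi)&=0\qquad\mbox{for }\psi\in C_c^\infty(\overline\Omega)\,.\label{S3}
\end{align}
When $m=1$ and $F\ne0$, part (c) of that proposition is not available, but \eqref{S3} still holds. Indeed, $\beta=\omega$ gives $\hat\tau=0$, and \eqref{S1} gives $\vu\cdot\nabla F=0$ on $\pa\Omega$. By density, \eqref{S2} and \eqref{S3} extend to complex $\psi$ with bounded support in $H^1_0(\Omega)$ and $H^1(\Omega)$, respectively.

\medbreak
In both cases the equations imply that $Y\in H^2_\loc$ and $q,r,S\in H^1_\loc$. This regularity justifies the computations below.

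\subsection{Convergence of the convective term}

Let $z=(\vv,\zeta,\eta)$ be a test state. Write $J\vv:=\bar c\,\e\times\vv$. By \eqref{K2} and Lemma \ref{l:test}, there is $Z\in C^2$ with
\begin{equation}\label{Z}
J\vv=-\nabla Z-\alpha\eta\nabla\Pb\,,\qquad\zeta=\lb Z\,.
\end{equation}
The field $\vv$ is solenoidal, tangent to $\pa\Omega$ and orthogonal to $\nabla\Pb$. Hence $\vv\cdot\nabla$ is skew-symmetric and commutes with multiplication by $\rt$, $\alpha$ and $\mathsf H$. Since $\mathsf H$ is real and symmetric,
\begin{equation}\label{skew}
\re\int\rt\,\vu\cdot(\vv\cdot\nabla\vu^*)=0\,,\qquad\re\int\big(r^*\,\vv\cdot\nabla q+S^*\,\vv\cdot\nabla\theta\big)=0\,.
\end{equation}

\begin{lemma}\label{l:fast}
A fast wave satisfies $\mc N(w;z)=0$.
\end{lemma}

\begin{proof}
Multiply the first equation in \eqref{F2} by $\rt\,[\vv,\vu^*]$ and integrate. Call the four terms $I_1,\dots,I_4$. By \eqref{skew},
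$$
\im I_1=\re\int\rt\,\vu\cdot[\vv,\vu^*]=-\re\int\rt\,\vu\cdot(\vu^*\cdot\nabla\vv)\,.
$$
The Coriolis term is
$$
I_2=\nu\int\rt\,J\vu\cdot(\vv\cdot\nabla\vu^*)+\nu\int\rt\,\vu\cdot\big(\vu^*\cdot\nabla(J\vv)\big)\,.
$$
The first integral is real, because $J$ and $\vv\cdot\nabla$ are commuting skew-symmetric operators. By \eqref{Z}, and since $\nabla\alpha$ is parallel to $\nabla\Pb$, the matrix $\pa_j(J\vv)^k$ equals $-\alpha\,\pa_j\eta\,\pa_k\Pb$ plus a real symmetric matrix. With \eqref{F1}, this gives
$$
\im I_2=-\im\int\nu\rt\alpha\,(\vu\cdot\nabla\Pb)(\vu^*\cdot\nabla\eta)=-\re\int S\,\vu^*\cdot\nabla\eta\,.
$$
For the last two terms we use $[\vv,\vu^*]\cdot\nabla f=\vv\cdot\nabla(\vu^*\cdot\nabla f)-\vu^*\cdot\nabla(\vv\cdot\nabla f)$. By \eqref{F1} and \eqref{F2},
\begin{align*}
I_3&=\int\Div(\rt\vu^*)\,\vv\cdot\nabla Y=i\int r^*\,\vv\cdot\nabla q\,,\\
I_4&=\int\theta\,\vv\cdot\nabla\big(\nu\rt\alpha\,\vu^*\cdot\nabla\Pb\big)=-i\int\theta\,\vv\cdot\nabla S^*=i\int S^*\,\vv\cdot\nabla\theta\,.
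\end{align*}
So $\im(I_3+I_4)=0$ by \eqref{skew}. Therefore $0=\im(I_1+I_2)=-\mc N(w;z)$.
\end{proof}

\begin{lemma}\label{l:slow}
If $\Pb\ne0$, a slow wave satisfies $\mc N(w;z)=0$.
\end{lemma}

\begin{proof}
We use Lemma \ref{l:test}. For $z=z^\sharp[g]$, we have $\vv=0$ and $\eta$ is a function of $\Pb$, so $\mc N(w;z)=0$ by \eqref{S1}.

Let $z=z[\psi]$ and put $\psi_1:=\vu^*\cdot\nabla\psi$, an $H^1$ function with bounded support. We claim that
\begin{equation}\label{relabel}
z[\psi_1]=\big(\,[\vu^*,\vv]\,,\ -\vv\cdot\nabla q^*\,,\ \vu^*\cdot\nabla\eta-\vv\cdot\nabla\theta^*\big)\,.
\end{equation}
By \eqref{S1}, the operator $\vu^*\cdot\nabla$ commutes with functions of $\Pb$. As $\Div\vu^*=0$,
$$
\rt\,[\vu^*,\vv]=[\vu^*,\nabla\Pb\times\nabla\psi]=\nabla(\vu^*\cdot\nabla\Pb)\times\nabla\psi+\nabla\Pb\times\nabla\psi_1=\nabla\Pb\times\nabla\psi_1\,.
$$
This gives the first component. By \eqref{Z} and \eqref{S1}, the second component of $z[\psi_1]$ is
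$$
\vu^*\cdot\nabla\zeta=-\lb\,\vu^*\cdot J\vv=\lb\,J\vu^*\cdot\vv=-\vv\cdot\nabla q^*\,.
$$
Since $\eta=\zeta/(\alpha p_\vr)-\bar c\,\pa_3\psi/(\alpha\rt)$, the third one is $\vu^*\cdot\nabla\eta-\bar c\,\pa_3\vu^*\cdot\nabla\psi/(\alpha\rt)$. The curl of the third equation in \eqref{S1} is the thermal wind relation $\bar c\,\pa_3\vu=\alpha\nabla\theta\times\nabla\Pb$. Hence $\bar c\,\pa_3\vu^*\cdot\nabla\psi=\alpha\rt\,\vv\cdot\nabla\theta^*$, which proves \eqref{relabel}.

From \eqref{relabel} and \eqref{skew} we deduce
$$
\mc N(w;z[\psi])=\re\,(w|z[\psi_1])\,.
$$
If $\hat\beta=0$, this vanishes by \eqref{S3}. If $\hat\beta\ne0$, then $\bar\beta=\infty$ and $\psi$ has radial traces. As $u^3=0$ on $\pa\Omega$, we have $\psi_1=f\,\vu^*\cdot\nabla F$ there, with $f$ real. So $\mc B(\vu,\psi_1)$ is real. When $\hat\tau\ne0$, \eqref{S3} then shows that $(w|z[\psi_1])$ is purely imaginary. When $\hat\tau=0$, \eqref{S3} gives $\vu\cdot\nabla F=0$ on $\pa\Omega$. Then $\psi_1\in H^1_0(\Omega)$, and \eqref{S2} applies.
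\end{proof}

These two lemmas contradict \eqref{contra}, and prove Proposition \ref{p:conv} when $\Pb\ne0$.

\subsection{Strong convergence in the planar regimes}

Let $\Pb=0$. Then $\rt=1$, $\bar c=1$, all coefficients are constant, and $\vu\in L^2(\Omega)$. Eliminating $\theta$ from the definition of $(r,S)$, we get
$$
r=\gamma_1q-\gamma_2S\,,\qquad\gamma_1:=\frac{\tb s_\vt}{c_p\,p_\vr}>0\,,\quad\gamma_2:=\frac{\alpha\tb}{c_p}\,.
$$
We show that $\vu=0$. This contradicts \eqref{contra} and completes the proof of Proposition \ref{p:conv}.

\paragraph*{Fast waves.}
By \eqref{F1} and \eqref{F2}, $S=0$, $\nabla Y\in L^2$ and $\nabla\Div\vu=-i\gamma_1M^2\nabla Y$. Extend $\vu^h$, $q$ and $Y$ evenly and $u^3$ oddly to $2$-periodic functions of $x^3$. In the Fourier variables $(\xi,k)\in\R^2\times\pi\mathbb Z$, write $\widehat{\nabla Y}=(\xi,k)\,y$, $D:=\xi\cdot\widehat\vu^h$ and $E:=\xi^\perp\cdot\widehat\vu^h$. The equations become
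$$
\widehat u^3=iky\,,\qquad E=i\nu D\,,\qquad(1-\nu^2)D=i|\xi|^2y\,,\qquad D=i(\gamma_1M^2-k^2)y\,.
$$
Thus $\big(|\xi|^2+(1-\nu^2)(k^2-\gamma_1M^2)\big)y=0$. For each $k$, this forces $y=0$ for almost every $\xi$. Then $D=E=\widehat u^3=0$.

\paragraph*{Slow waves.}
By \eqref{S1}, $Y=Y(x^h)$ and $\vu=\nabla_h^\perp Y$. Here $z[\psi]=(0,0,-\pa_3\psi/\alpha)$ and $\mc B(\vu,\psi)=\int\pa_3\psi\,\vu\cdot\nabla F$. Also $\beta=\ep^{m-2}$ if $F\neq0$. So \eqref{S3} and Proposition \ref{p:slow}(b) give
\begin{equation}\label{rossby}
i\hat\tau S=-2\hat\beta\alpha\,\pa_\varphi Y\,,\qquad i\hat\tau\big(\lb\lan r\ran-\Delta_hY\big)=2\hat\beta\,\pa_\varphi\lan r\ran\,.
\end{equation}
If $\hat\beta=0$, then $S=0$ and $\Delta_h\vu=\lb\gamma_1\vu$, so $\vu=0$.

If $\hat\beta\ne0$, then $F\ne0$, hence $\lb=0$ and $q$ is constant. Suppose first that $\hat\tau\ne0$. Then \eqref{rossby} gives $\Delta_hY=K\pa_\varphi^2Y$, with $K=4\alpha\gamma_2\hat\beta^2/\hat\tau^2$. Each angular Fourier mode $Y_j$ satisfies $\Delta_h\nabla_hY_j=-Kj^2\nabla_hY_j$ and $\nabla_hY_j\in L^2(\R^2)$. The Laplacian has no eigenfunction in $L^2(\R^2)$, so $\vu=0$.

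Suppose finally that $\hat\tau=0$. Then $Y$ is radial, by \eqref{rossby}. For radial $\phi$, Proposition \ref{p:slow}(b) holds with $f_\ep=0$, and division by $\tau$ gives $\int\nabla_hY\cdot\nabla_h\phi=0$. Hence $Y$ is harmonic, and again $\vu=0$.

\subsection{The limit system}

Part (iii) of Theorem \ref{th:main} is contained in Proposition \ref{p:conv}. It remains to prove part (ii). For a test state $z$, we claim that
\begin{equation}\label{Rlim}
\mc R_\ep(z)-\mc N(w_\ep;z)+\mc D(w_\ep,z)\to0\qquad\mbox{in }L^1(0,T)\,.
\end{equation}
Indeed, $(\vre-\rt)\ue\otimes\ue\to0$ in $L^1_T(L^1_\loc)$. The difference $[S_\ep]_\ess-S[w_\ep]$ is bounded in $L^2_T(L^2_\loc)$ and tends to $0$ in $L^2_T(L^1_\loc)$, by \eqref{b2} and \eqref{rS}. It therefore tends to $0$ in $L^2_T(L^{6/5}_\loc)$, and its product with $\ue$ is negligible. Since $\Div\vv=0$ and both fields are tangent to the flat boundary, $\int\mathbb S(\tb,\nabla\ue):\nabla\vv=\bar\mu\int\nabla\ue:\nabla\vv$. The other errors are covered by Lemma \ref{l:lin}.

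By linearity, we may assume that $z$ is one of the summands in Lemma \ref{l:test}. We apply Proposition \ref{p:slow}. If $F=0$ or $\bar\beta=\infty$, we have $f_\ep=0$. If $F\ne0$ and $\bar\beta=0$, then $f_\ep\to0$; recall that $z^\flat$ occurs only for $\Pb=0$, where $\beta=\ep^{m-2}$. If $\bar\beta=1$, then $f_\ep$ converges weakly to $-\mc B(\U,\psi)$ or to $\int R\,\nabla F\cdot\nabla_h^\perp\phi$. Either limit equals $\mc C(W,z)$: when $\Pb=0$ and $m=2$, we use that $\U=\U(t,x^h)$ and $R=-\alpha\Theta$.

In all cases, $x_\ep$ is bounded in $H^1(0,T)$ and converges weakly to $(W|z)$. The convergence is therefore uniform, which gives the initial value $\mc I(z)$. Equation \eqref{limit} follows from \eqref{Rlim} and Proposition \ref{p:conv}. This proves Theorem \ref{th:main}.

\section{Identification of the limit in the new regimes}\label{s:explicit}

\begin{proof}[Proof of Theorem \ref{th:circ}]
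Here $\Pb=0$, $\lb=0$ and $\bar\beta=\infty$. The constraints say that $Q=0$, that $\U=\nabla_h^\perp Y(t,x^h)$ with $Y$ radial, and that $\lan\Theta\ran$ is radial.

For $\vv\in C_c^\infty(\R^2;\R^2)$, the triple $(\mc P\vv,0,0)$ is a test state. Its convective term vanishes, because $\U\cdot\nabla\mc P\vv$ is parallel to $x^h$. The projection $\mc P$ commutes with $\Delta_h$, so \eqref{limit} gives the heat equation with datum $\mc P\lan\vu_0^h\ran$.

For $\eta\in C_c^\infty(\overline\Omega)$, put $\eta^\circ:=\eta-\lan\eta\ran+\mc M\lan\eta\ran$. Then $(0,0,\eta^\circ)$ is a test state. The function $\eta-\eta^\circ$ depends only on $x^h$ and has zero angular mean. As $\U$ is circular and $\lan\Theta\ran$ is radial, it contributes nothing to $(W|\cdot)$, $\mc N$ or $\mc D$. This gives the weak form of the Neumann problem for $\Theta$. The initial value follows because $\eta\mapsto\eta^\circ$ is symmetric in $L^2$.

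The heat equation determines $\U\in L^\infty_T(L^2)$, and $\U$ is bounded because $\vu_0$ is. Let $\theta\in L^\infty_T(L^2)\cap L^2_T(H^1_\loc)$ be the difference of two temperatures, and let $\chi_L=\chi(x^h/L)$ be a radial cut-off. Since $\U\cdot\nabla\chi_L=0$, testing with $\chi_L\theta$ gives $\int\chi_L\theta^2(t)\le CL^{-2}$. So $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iso}]
Here $\Pb=F$ and $\lb=\bar c=1$. Condition \eqref{K1} gives the form of $\U$ and the second relation in \eqref{thermal}. Condition \eqref{K2} becomes $\nabla Q=(A-2\alpha\Theta)\,x^h$. This gives the form of $Q$ and the first relation.

Choose a non-zero $\psi\in C_c^\infty(\Omega)$ with $\mc M\psi=0$. Take as $\vu_{0,\ep}$, $R_{0,\ep}$ and $\Theta_{0,\ep}$ the velocity, density and temperature of $z[\psi]$. These data are admissible, and $\mc I(z[\psi])=(z[\psi]|z[\psi])>0$. Suppose that $\pa_3U^3=0$ for $t<t_0$. By \eqref{thermal}, $A$ and $\Theta$ are then radial and $U^3=0$, so $W(t)$ is invariant under rotations. Hence $(W(t)|z[\psi])=(W(t)|z[\mc M\psi])=0$ for almost every $t<t_0$. This contradicts the continuity of $(W|z[\psi])$ at $t=0$.
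\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strat}]
(i) Here $\Pb=G$, $\bar c=1$ and $\lb=0$. The expressions of $Q$, $\U$ and $\Theta$ are \eqref{K1} and \eqref{K2}. For $\psi\in C_c^\infty(\Omega)$ we have $z[\psi]=(-\nabla_h^\perp\psi,0,-\pa_3\psi/\alpha)$. Put $\mc Q:=\Delta_hY+c_p(\alpha^2\tb)^{-1}\pa_3^2Y$. Integrating by parts and using $\pa_3\U\cdot\nabla_h\pa_3Y=0$, we find
$$
(W|z[\psi])=\int\mc Q\,\psi\,,\qquad\mc N(W;z[\psi])=\int\mc Q\,\U\cdot\nabla_h\psi\,,
$$
$$
-\mc D(W,z[\psi])=\int\Big(\bar\mu\Delta_hY+\frac{\bar\kappa}{\alpha^2\tb}\pa_3^2Y\Big)\Delta\psi\,.
$$
The equation now follows from \eqref{limit}.

(ii) Here $\Pb=G$ and $\bar c=0$. By \eqref{K2}, $Q$ and $\Theta$ do not depend on $x^h$, so they vanish by \eqref{finite}. Condition \eqref{K1} gives $U^3=0$ and $\Div_h\U=0$. For $\psi\in C_c^\infty(\Omega)$, approximation of $\rt\psi$ in $C^2$ extends \eqref{limit} to $z[\rt\psi]=(-\nabla_h^\perp\psi,0,0)$. This is the stated vorticity equation.

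(iii) Here $\bar b=\bar c=\lb=1$. The pointwise argument in the first case of Lemma \ref{l:test} gives $W=z[-\rt Q]$.
\end{proof}

\appendix
\section{Appendix -- Selection of a time frequency}

The following lemma adapts Tartar's argument \cite{Tar} to functions of time with values in a Hilbert space.

\begin{lemma}\label{l:freq}
For $j\ge0$, let $(g^j_\ep)_\ep$ be bounded in $L^2_T(\mc H_j)$, where $\mc H_j$ is a real separable Hilbert space, and assume that $g^0_\ep\rightharpoonup g$. Let $N$ be a bounded, weakly sequentially continuous quadratic form on $\mc H_0$. Let $\chi\in C_c^\infty(]0,T[)$ be real, and suppose that
$$
\int_0^T\chi^2N(g^0_\ep)\,dt\ \not\longrightarrow\ \int_0^T\chi^2N(g)\,dt\,.
$$
Then, along a subsequence, there are $k_\ep>0$ and $\tau_\ep\in\R$, with $|\tau_\ep|\to\infty$, such that the operators
$$
\mc T_\ep f:=k_\ep\int_0^Te^{-i\tau_\ep t}\chi f\,dt\,,\qquad\mc T'_\ep f:=k_\ep\int_0^Te^{-i\tau_\ep t}\chi'f\,dt
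$$
satisfy $|N(\mc T_\ep g^0_\ep)|=1$ and $\sup_\ep\big(\|\mc T_\ep g^j_\ep\|+\|\mc T'_\ep g^j_\ep\|\big)<\infty$ for every $j$.
\end{lemma}

\begin{proof}
Denote the Fourier transform in time by a hat, and set $n_\ep(\tau):=N(\widehat{\chi g^0_\ep}(\tau))$ and $n(\tau):=N(\widehat{\chi g}(\tau))$. These functions are integrable. By Plancherel's formula, $|\int_\R(n_\ep-n)|\ge2d>0$ along a subsequence.

For each $\tau$, $\widehat{\chi g^0_\ep}(\tau)$ converges weakly to $\widehat{\chi g}(\tau)$, with a bound independent of $\tau$. Hence $n_\ep\to n$ in $L^1(-K,K)$ for every $K$. So we can choose $K_\ep\to\infty$ such that $\int_{|\tau|>K_\ep}|n_\ep|\ge d$ for small $\ep$.

Let $C_j>0$ bound the norms of the $g^j_\ep$, and put
$$
e_\ep(\tau):=\sum_{j\geq0}2^{-j}C_j^{-2}\Big(\|\widehat{\chi g^j_\ep}(\tau)\|^2+\|\widehat{\chi'g^j_\ep}(\tau)\|^2\Big)\,.
$$
By Plancherel's formula again, $\int_\R e_\ep\le C$. Therefore there is $\tau_\ep$ with $|\tau_\ep|>K_\ep$ and $e_\ep(\tau_\ep)<(2C/d)\,|n_\ep(\tau_\ep)|$. We take $k_\ep:=|n_\ep(\tau_\ep)|^{-1/2}$.
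\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BBFOT} D. Basari\'c, P. Bella, E. Feireisl, F. Oschmann, E. S. Titi: {\it On the incompressible limit of a strongly stratified heat conducting fluid}. arXiv:2212.10902.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier: {\it Mathematical geophysics}. Oxford University Press, 2006.

\bibitem{DFSW} D. Del Santo, F. Fanelli, G. Sbaiz, A. Wr\'oblewska-Kami\'nska: {\it A multi-scale problem for viscous heat-conducting fluids in fast rotation}. J. Nonlinear Sci. {\bf 31} (2021); arXiv:2005.04279.

\bibitem{DFSW2} D. Del Santo, F. Fanelli, G. Sbaiz, A. Wr\'oblewska-Kami\'nska: {\it On the influence of gravity in the dynamics of geophysical flows}. Math. Eng. {\bf 5} (2023), 1--33.

\bibitem{DDM} V. Duch\^ene, A. Duran, K. Msheik: {\it Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems}. arXiv:2606.01913.

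\bibitem{EM} P. F. Embid, A. J. Majda: {\it Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity}. Comm. Partial Differential Equations {\bf 21} (1996), 619--658.

\bibitem{FF} F. Fanelli, E. Feireisl: {\it On the Rayleigh-B\'enard convection problem for rotating fluids}. arXiv:2508.02933.

\bibitem{FGGN} E. Feireisl, I. Gallagher, D. G\'erard-Varet, A. Novotn\'y: {\it Multi-scale analysis of compressible viscous and rotating fluids}. Comm. Math. Phys. {\bf 314} (2012), 641--670.

\bibitem{FGN} E. Feireisl, I. Gallagher, A. Novotn\'y: {\it A singular limit for compressible rotating fluids}. SIAM J. Math. Anal. {\bf 44} (2012), 192--205.

\bibitem{FLN} E. Feireisl, Y. Lu, A. Novotn\'y: {\it Rotating compressible fluids under strong stratification}. Nonlinear Anal. Real World Appl. {\bf 19} (2014), 11--18.

\bibitem{FN} E. Feireisl, A. Novotn\'y: {\it Singular limits in thermodynamics of viscous fluids}. Birkh\"auser, 2009.

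\bibitem{GSR} I. Gallagher, L. Saint-Raymond: {\it Weak convergence results for inhomogeneous rotating fluid equations}. J. Anal. Math. {\bf 99} (2006), 1--34.

\bibitem{KMN} Y.-S. Kwon, D. Maltese, A. Novotn\'y: {\it Multiscale analysis in the compressible rotating and heat conducting fluids}. J. Math. Fluid Mech. {\bf 20} (2018), 421--444.

\bibitem{KN} Y.-S. Kwon, A. Novotn\'y: {\it Derivation of geostrophic equations as a rigorous limit of compressible rotating and heat conducting fluids with the general initial data}. Discrete Contin. Dyn. Syst. {\bf 40} (2020), 395--421.

\bibitem{LM} P.-L. Lions, N. Masmoudi: {\it Une approche locale de la limite incompressible}. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 329} (1999), 387--392.

\bibitem{Sal} R. Salmon: {\it Hamiltonian fluid mechanics}. Annu. Rev. Fluid Mech. {\bf 20} (1988), 225--256.

\bibitem{Tar} L. Tartar: {\it Compensated compactness and applications to partial differential equations}. In Nonlinear analysis and mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

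\bibitem{Val} G. K. Vallis: {\it Atmospheric and oceanic fluid dynamics}. Cambridge University Press, 2006.

\bibitem{Whi} H. Whitney: {\it Differentiable even functions}. Duke Math. J. {\bf 10} (1943), 159--160.

\end{thebibliography}
}

\end{document}
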